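\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title[Exit times by a rotation]{Exit time estimates for stationary Last Passage Percolation by a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the exit time of the geodesic in stationary exponential Last Passage Percolation exceeds $rN^{2/3}$ with probability at most $3e^{-cr^3}$, with $c$ explicit. The proof rests on one linear change of variables, which turns the array of passage times by $180$ degrees, and it quotes no result about the model. The same change of variables gives the upper tail moderate deviations of the passage time. Combined with point-to-point random matrix estimates, it also gives matching lower tail bounds for every density.
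\end{abstract}

\section{Introduction}
Exponential Last Passage Percolation (LPP) is one of the basic solvable models of the KPZ universality class. In its stationary version the geodesic follows a coordinate axis for some distance, called the exit time, before entering the bulk. Tail bounds for this distance underlie the study of the variance of the passage time \cite{BCS06} and of the coalescence of geodesics \cite{Pim16,SS20}.

There are two known routes to the optimal bound $Ce^{-cr^3}$ for an exit beyond $rN^{2/3}$. Bhatia \cite{Bha20} cuts the axes into intervals of length $N^{2/3}$ and treats each with moderate deviation estimates coming from random matrices. The argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20,EJS23} is shorter, and is the simplest earlier proof that we know; see \cite{LS22} for its extension to polymers. It has four steps. The Burke property \cite{BCS06} gives stationarity of the increments. A change of measure then gives an exponential identity of Rains \cite{Rai00}. The Cauchy--Schwarz inequality, applied to a positive and a negative exponential moment of coupled models, bounds the probability that the first step goes the wrong way. Finally, a lemma on shifting the origin \cite[Lemma A.2]{Sep18} converts this into a bound on the exit time.

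In this paper we replace these four steps by a single identity, Proposition \ref{identity}, and monotonicity. We write down the joint density of all passage times in a rectangle and turn the rectangle by $180$ degrees. A telescoping sum shows how the density changes, and the event that the first step is horizontal does not change at all. The probability of this event is therefore exactly equal to an exponential moment restricted to the event. That moment is monotone in the boundary rates, and the bound follows in one line, \eqref{main_line}. No Burke property, negative moment, Cauchy--Schwarz inequality or shifted model is needed. Since the square root from Cauchy--Schwarz is gone, the exponent also doubles (Remark \ref{constant}).

Several ideas come from earlier work. For the stationary model, invariance under rotation is the time reversal of \cite{BCS06}. The duality in Lemma \ref{chains} is a form of the relation between geodesics and competition interfaces \cite{FP05,BCS06}. Lemma \ref{rotation} has the shape of a fluctuation relation \cite{Cro99}, and for a constant test function it is Rains' identity. The use of monotonicity in the boundary rates, and the rates at which we compare, are from \cite{EJS20,EJS23}. What we have not found in the literature is the identity restricted to exit events, and its use to bound them.

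\paragraph{\textbf{Outline of the paper}} Section 2 defines the model and states the results. Sections 3 and 4 contain the entire proof of the main result, Theorem \ref{exit_time}. Sections 5 and 6 are complements which recover the two passage time theorems of \cite{Bha20}. Random matrix estimates are used only in Section 6.

\section{Model definitions and main results}
\begin{definition}[LPP with boundary weights]
Let $\alpha,\beta\in(0,1)$. Under $\PP_{\alpha,\beta}$, set $\omega(0,0)=0$ and let the other weights $\omega(i,j)$, $(i,j)\in\ZZ_{\ge0}^2$, be independent exponential variables. Their rate is $\alpha$ on the $x$ axis, $\beta$ on the $y$ axis, and $1$ in the bulk $\ZZ_{>0}^2$. The passage time $h(i,j)$ is the largest total weight of an up-right path from $(0,0)$ to $(i,j)$, and the a.s.\ unique maximizing path is the geodesic. For $m,n\ge1$, the exit time $Z_{m,n}$ equals $k$ if the last point of the geodesic to $(m,n)$ on the axes is $(k,0)$, and $-k$ if that point is $(0,k)$.
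\end{definition}

\begin{definition}[Stationary LPP]
Fix $\rho\in(0,1)$ and put $a=1-\rho$, $b=\rho$. The stationary model of density $\rho$ is $\PP^\rho=\PP_{a,b}$. Along its characteristic direction we consider the points $v_N=(\lfloor a^2N\rfloor,\lfloor b^2N\rfloor)$, where $N$ is always large enough that both coordinates are positive.
\end{definition}

\paragraph{\textbf{Notational comments}} We write $\EE[X;A]$ for $\EE[X\mathbf 1_A]$. The positive constants $C,c$ may change from line to line, and depend only on $\rho$ unless stated otherwise.

\subsection{Statements of results}
The main result is the exit time estimate \cite[Theorem 2.4]{Bha20}, here with explicit constants.

\begin{theorem}\label{exit_time}
For every $\rho\in(0,1)$, every $N$ and every $r>0$,
\[
\PP^\rho\big(|Z_{v_N}|\ge rN^{2/3}\big)\le 3e^{-cr^3},\qquad c=\frac1{27}\min\Big\{\frac{\rho^2}{(1-\rho)^4},\frac{(1-\rho)^2}{\rho^4}\Big\}.
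\]
\end{theorem}

The next two results contain \cite[Theorems 2.5 and 2.6]{Bha20}.

\begin{theorem}\label{upper_tail}
There exist $C,c>0$ such that for all $N$ and $0<y\le N^{2/3}$,
\[
ce^{-Cy^{3/2}}\le \PP^\rho\big(h(v_N)-N\ge yN^{1/3}\big)\le Ce^{-cy^{3/2}}.
\]
\end{theorem}

\begin{theorem}\label{lower_tail}
For $\delta\in(0,1)$ there exist $C,c,N_0>0$, depending on $\rho$ and $\delta$, such that for $N\ge N_0$ and $0<y<\delta N^{2/3}$,
\[
ce^{-Cy^{3}}\le \PP^\rho\big(h(v_N)-N\le -yN^{1/3}\big)\le Ce^{-cy^{3}}.
\]
\end{theorem}

In \cite{Bha20}, the lower bound in Theorem \ref{lower_tail} is proved for $\rho=\frac12$ only.

\section{Technical ingredients}
Fix $m,n\ge1$. We regard $h$ as an array on $\{0,\dots,m\}\times\{0,\dots,n\}$. Away from the origin, the weights are recovered from it by
\begin{equation}\label{recursion}
\omega(i,j)=h(i,j)-\max\{h(i-1,j),h(i,j-1)\},
\end{equation}
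where terms with a negative coordinate are omitted. Thus positive weights correspond bijectively to the set $\mathcal H$ of arrays with $h(0,0)=0$ that increase strictly in both coordinates. If the sites are ordered by $i+j$, each $h(i,j)$ equals $\omega(i,j)$ plus a function of earlier weights, so this bijection preserves Lebesgue measure. Put
\[
G=h(m,n),\qquad S=h(m,0),\qquad W=h(0,n),\qquad B=\sum_{i,j\ge1}\big[h(i,j)-\max\{h(i-1,j),h(i,j-1)\}\big].
\]
Then $S$, $W$ and $B$ are the total weights of the two axes and of the bulk. Hence, under $\PP_{\alpha,\beta}$, the array has density
\[
p_{\alpha,\beta}(h)=\alpha^m\beta^n e^{-\alpha S-\beta W-B},\qquad h\in\mathcal H.
\]
Define the rotated array $h^*$ and a constant $R$ by
\[
h^*(i,j)=G-h(m-i,n-j),\qquad R(\alpha,\beta)=R_{m,n}(\alpha,\beta)=\Big(\frac{\alpha}{1-\beta}\Big)^m\Big(\frac{\beta}{1-\alpha}\Big)^n.
\]

\begin{lemma}\label{rotation}
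For $\alpha,\beta\in(0,1)$ and measurable $F\ge0$,
\[
\EE_{\alpha,\beta}\big[e^{(\alpha+\beta-1)G}F(h^*)\big]=R(\alpha,\beta)\,\EE_{1-\beta,1-\alpha}[F(h)].
\]
\end{lemma}
\begin{proof}
The map $h\mapsto h^*$ is a linear involution taking $\mathcal H$ to itself, so it preserves Lebesgue measure. The quantities $S,W,B$ of the rotated array are
\[
S^*=G-W,\qquad W^*=G-S,\qquad B^*=\sum_{i,j\ge1}\big[\min\{h(i-1,j),h(i,j-1)\}-h(i-1,j-1)\big].
\]
Since $\max\{p,q\}+\min\{p,q\}=p+q$, the difference $B-B^*$ telescopes:
\[
B-B^*=\sum_{i,j\ge1}\big[h(i,j)-h(i-1,j)-h(i,j-1)+h(i-1,j-1)\big]=G-S-W.
\]
Therefore $(1-\beta)S^*+(1-\alpha)W^*+B^*=\alpha S+\beta W+B-(\alpha+\beta-1)G$, which says that
\[
e^{(\alpha+\beta-1)G}p_{\alpha,\beta}(h)=R(\alpha,\beta)\,p_{1-\beta,1-\alpha}(h^*).
\]
Multiply by $F(h^*)$ and integrate over $\mathcal H$.
\end{proof}

We next see what the rotation does to the exit time, viewed as a function of the array. We discard the null set of arrays with a tie in \eqref{recursion}.

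\begin{lemma}\label{chains}
For $1\le k\le m$, we have $Z_{m,n}(h^*)\ge k$ if and only if $Z_{m-k+1,n}(h)>0$.
\end{lemma}
\begin{proof}
Call a bulk site $(i,j)$ \emph{marked} if $h(i,j-1)>h(i-1,j)$. By \eqref{recursion}, a geodesic traced backwards through the bulk steps down at marked sites and left at the others. Call a sequence of marked sites $(i_1,1),\dots,(i_n,n)$ with $i_1\le\dots\le i_n$ a \emph{chain}. We claim that
\begin{equation}\label{criterion}
Z_{m,n}\ge k\iff\text{there is a chain within the columns }k,\dots,m.
\end{equation}
If $Z_{m,n}\ge k$, the sites where the backward geodesic steps down form such a chain. Conversely, take such a chain. If the backward geodesic enters row $j$ in a column $\ge i_j$, it steps down at the first mark it meets, again in a column $\ge i_j$. It starts in column $m\ge i_n$, so by induction it reaches the $x$ axis in a column $\ge i_1\ge k$.

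By the definition of $h^*$, the site $(i,j)$ is marked for $h^*$ exactly when $(m+1-i,n+1-j)$ is marked for $h$. So chains of $h^*$ within the columns $k,\dots,m$ correspond to chains of $h$ within the columns $1,\dots,m-k+1$. Now apply \eqref{criterion} to both.
\end{proof}

Taking $F=\mathbf 1\{Z_{m,n}\ge k\}$ in Lemma \ref{rotation} gives the identity on which the proof rests.

\begin{proposition}\label{identity}
For $\alpha,\beta\in(0,1)$ and $1\le k\le m$,
\[
\EE_{\alpha,\beta}\big[e^{(\alpha+\beta-1)G};\,Z_{m-k+1,n}>0\big]=R(\alpha,\beta)\,\PP_{1-\beta,1-\alpha}(Z_{m,n}\ge k).
\]
\end{proposition}

\section{Upper bound for the exit time}
We first bound the probability that the geodesic starts horizontally.

\begin{proposition}\label{first_step}
For all $m,n\ge1$ and $0<\lambda<a/2$,
\[
\PP^\rho(Z_{m,n}>0)\le\Big(1+\frac{\lambda^2}{a(a-2\lambda)}\Big)^m\Big(1-\frac{\lambda^2}{(b+\lambda)^2}\Big)^n.
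\]
\end{proposition}
\begin{proof}
Let $H$ and $V$ be the largest weights of paths to $(m,n)$ whose first step is horizontal and vertical, respectively. Then $A=\{Z_{m,n}>0\}=\{H>V\}$, and $G=H$ on $A$. The variable $H$ uses no weight on the $y$ axis, and $V$ uses none on the $x$ axis. So $\mathbf 1_A$ and $e^{\lambda G}\mathbf 1_A$ are nondecreasing in the weights on the $x$ axis and nonincreasing in those on the $y$ axis. Their expectations can thus only grow when we lower $\alpha$ or raise $\beta$. Using this twice, and Proposition \ref{identity} with $k=1$ twice, we get
\begin{equation}\label{main_line}
\PP_{a,b}(A)\le\PP_{a-\lambda,b}(A)=\frac{\EE_{a,b+\lambda}[e^{\lambda G};A]}{R(a,b+\lambda)}\le\frac{\EE_{a-\lambda,b+2\lambda}[e^{\lambda G};A]}{R(a,b+\lambda)}\le\frac{R(a-\lambda,b+2\lambda)}{R(a,b+\lambda)}.
\end{equation}
As $a+b=1$, the last ratio equals $\big(\frac{(a-\lambda)^2}{a(a-2\lambda)}\big)^m\big(\frac{b(b+2\lambda)}{(b+\lambda)^2}\big)^n$, which is the stated bound.
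\end{proof}

\begin{proof}[Proof of Theorem \ref{exit_time}]
Let $(m,n)=v_N$ and $k=\lceil rN^{2/3}\rceil$. We bound $\PP^\rho(Z_{m,n}\ge k)$, which vanishes unless $k\le m$. In that case, Proposition \ref{identity} with $(\alpha,\beta)=(a,b)$ reads
\[
\PP^\rho(Z_{m,n}\ge k)=\PP^\rho(Z_{m-k+1,n}>0).
\]
Put $u=rN^{2/3}/(a^2N)\in(0,1]$ and $\lambda=abu/3$. Then $m-k+1\le a^2N(1-u)+1$ and $n\ge b^2N-1$. Also $\lambda\le\min\{a,b\}/3$, so $\frac{\lambda^2}{a(a-2\lambda)}\le\frac13$ and $\frac{\lambda^2}{(b+\lambda)^2}\le\frac1{16}$. Proposition \ref{first_step} and $\log(1+s)\le s$ give
\[
\log\PP^\rho(Z_{m,n}\ge k)\le\lambda^2N\Big[\frac{1-u}{1-2\lambda/a}-\frac1{(1+\lambda/b)^2}\Big]+\frac13+\frac1{16}.
\]
Since $2\lambda/a\le u$, the first term in the bracket is at most $1-u+2\lambda/a$. The second is at least $1-2\lambda/b$. So the bracket is at most $-u+2\lambda/(ab)=-u/3$. As $e^{19/48}<3/2$, we conclude that
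\begin{equation}\label{one_sided}
\PP^\rho\big(Z_{v_N}\ge rN^{2/3}\big)\le\frac32\exp\Big(-\frac{a^2b^2u^3N}{27}\Big)=\frac32\exp\Big(-\frac{b^2r^3}{27a^4}\Big).
\end{equation}
Reflection in the diagonal exchanges $a$ and $b$ and gives the corresponding bound for $Z_{v_N}\le-rN^{2/3}$.
\end{proof}

\begin{remark}\label{constant}
With the same rates, the Cauchy--Schwarz argument of \cite{EJS20,LS22} gives the square root of the bound in Proposition \ref{first_step}. In the standard KPZ unit $w=b^{2/3}r/(2a^{4/3})$, the exponent in \eqref{one_sided} is $\frac8{27}w^3$, and $\frac8{27}=0.296\ldots$. Pr\"ahofer and Spohn \cite{PS04} found numerically that the stationary KPZ scaling function decays like $e^{-c|w|^3}$ with $c=0.295(5)$. This suggests that our constant is the true one, but we do not prove it.
\end{remark}

\section{Upper tail estimates}
From now on $(m,n)=v_N$ and $t=yN^{1/3}$. Lemma \ref{rotation} with $F=1$ is Rains' identity
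\begin{equation}\label{rains}
\EE_{\alpha,\beta}\big[e^{(\alpha+\beta-1)G}\big]=R(\alpha,\beta).
\end{equation}
As in \cite{EJS20,LS22}, we deduce the upper tail from two-sided bounds on exponential moments. Put $\lambda_0=\min\{a,b\}/4$ and $C_1=16/(ab)$.

\begin{lemma}\label{size_of_R}
If $0<\lambda\le\lambda_0$, $\alpha+\beta=1+\lambda$ and $|\alpha-a|\le\lambda$, then
\[
\tfrac13\lambda^3N-2\le\log R(\alpha,\beta)-\lambda N\le C_1\lambda^3N.
\]
\end{lemma}
\begin{proof}
We have $\log R(\alpha,\beta)=\int_{\alpha-\lambda}^{\alpha}\big(\frac mz+\frac n{1-z}\big)\,dz$. On this interval $|z-a|\le2\lambda$, so $\frac{ab}4\le z(1-z)\le\frac14$. Replacing $(m,n)$ by $(a^2N,b^2N)$ increases the integral, by at most $4\lambda/(ab)\le2$, and turns the integrand into $N+N\frac{(z-a)^2}{z(1-z)}$. Finally, the integral of $(z-a)^2$ lies between $\lambda^3/12$ and $4\lambda^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper_tail}]
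Recall that $G=\max\{H,V\}$, where the law of $H$ does not depend on $\beta$ and that of $V$ does not depend on $\alpha$. Hence, for $0<\lambda\le\lambda_0$,
\[
\EE_{a,b+\lambda}[e^{\lambda G}]\le\EE^\rho[e^{\lambda G}]\le\EE_{a,b+\lambda}[e^{\lambda G}]+\EE_{a+\lambda,b}[e^{\lambda G}].
\]
By \eqref{rains} and Lemma \ref{size_of_R},
\begin{equation}\label{mgf}
e^{\lambda^3N/3-2}\le\EE^\rho\big[e^{\lambda(G-N)}\big]\le2e^{C_1\lambda^3N}.
\end{equation}
For the upper bound, take $\lambda=\theta\sqrt{t/N}$ with $\theta=\min\{\lambda_0,(2C_1)^{-1/2}\}$. Markov's inequality gives $\PP^\rho(G-N\ge t)\le2e^{-\theta y^{3/2}/2}$.

For the lower bound we may assume $y\ge1$, by monotonicity in $y$. Take $\lambda=3\sqrt{t/N}$ and $X=e^{\lambda(G-N)}$. If $2\lambda\le\lambda_0$, then \eqref{mgf} gives $\EE^\rho X\ge e^{9y^{3/2}-2}\ge2e^{\lambda t}$. The Paley--Zygmund inequality and \eqref{mgf} at $2\lambda$ yield
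\[
\PP^\rho(G-N\ge t)\ge\PP^\rho\big(X\ge\tfrac12\EE^\rho X\big)\ge\frac{(\EE^\rho X)^2}{4\,\EE^\rho[X^2]}\ge\tfrac18e^{-216C_1y^{3/2}}.
\]
If $2\lambda>\lambda_0$, then $y^{3/2}\ge cN$, and it suffices to note that $\PP^\rho(G\ge2N)\ge\PP^\rho(\omega(1,0)\ge2N)=e^{-2aN}$.
\end{proof}

\section{Lower tail estimates}
Let $L_{p,q}$ be the passage time between opposite corners of a $p\times q$ rectangle of i.i.d.\ rate one exponential weights, and let $f(p,q)=(\sqrt p+\sqrt q)^2$. By \cite{Joh00}, $L_{p,q}$ has the law of the largest eigenvalue of the Laguerre unitary ensemble. We quote the following bounds from \cite[Theorem 2]{LR10} and \cite[Theorem 2]{BGHK21}, respectively.

\begin{proposition}\label{point_to_point}
For each $\psi>1$ there are $C_2,c_2>0$ such that, whenever $\psi^{-1}\le p/q\le\psi$ and $f=f(p,q)$,
\begin{enumerate}
\item $\PP(L_{p,q}\le f-s)\le C_2e^{-c_2s^3/f}$ for all $s>0$;
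\item $\PP(L_{p,q}\le f-s)\ge c_2e^{-C_2s^3/f}$ for $0<s\le c_2f$.
\end{enumerate}
\end{proposition}

The upper bound in Theorem \ref{lower_tail} follows from (1) as in \cite{Bha20}, because $G$ dominates a copy of $L_{m,n}$ and $N-C\le f(m,n)\le N$.

For the lower bound we separate the boundary from the bulk in a window, as in \cite{Bha20}. We then use the Harris inequality, as \cite{GH23} does for point-to-point lower tails, and the device from \cite{BSS14} of extending paths back to a common starting point.

\begin{proof}[Proof of the lower bound in Theorem \ref{lower_tail}]
Suppose first that $y\ge y_0$ and $t\le\eta N$. We will choose a small $\varepsilon\in(0,1)$, then a large $y_0\ge1$, then a small $\eta$, all depending only on $\rho$, and take $N$ large. Put $\lambda=\sqrt{t/N}$ and $K=\lceil(C_1+3)\sqrt{tN}\,\rceil$. By taking $\eta$ small we may assume that
\begin{equation}\label{window}
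\lambda\le\lambda_0,\qquad K+2\le\varepsilon N\min\{a^2,b^2\}.
\end{equation}
Let $x_k=(k,0)$ for $1\le k\le m$, and $x_k=(0,-k)$ for $-n\le k\le-1$. Let $S_k=h(x_k)$, with mean $g(k)$ equal to $k/a$ or $|k|/b$ respectively. Let $Y_k$ be the passage time from the bulk neighbour of $x_k$ to $v_N$, so that $G=\max_k(S_k+Y_k)$. The events
\begin{gather*}
D_1=\Big\{\max_{|k|>K}(S_k+Y_k)\le N-t\Big\},\qquad D_2=\Big\{\max_{|k|\le K}(S_k-g(k))\le t\Big\},\\
D_3=\Big\{\max_{|k|\le K}(g(k)+Y_k)\le N-2t\Big\}
\end{gather*}
are decreasing in the independent weights, and together they imply $G\le N-t$. By the Harris inequality, it suffices to bound each of their probabilities from below.

\emph{The event $D_1$.} We have $\max_{k>K}(S_k+Y_k)=S_K+H'$, where $H'$ is independent of $S_K$ and is distributed as $H$ for the endpoint $(m-K,n)$. By monotonicity in $\alpha$, \eqref{rains} and Lemma \ref{size_of_R},
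\begin{align*}
\EE^\rho\big[e^{\lambda(S_K+H')}\big]&\le\Big(\frac a{a-\lambda}\Big)^KR_{m-K,n}(a-\lambda,b+2\lambda)\\
&=\Big(1-\frac{\lambda^2}{(a-\lambda)^2}\Big)^KR_{m,n}(a-\lambda,b+2\lambda)\le e^{-K\lambda^2+\lambda N+C_1\lambda^3N}.
\end{align*}
Since $\lambda t=\lambda^3N=y^{3/2}$, Markov's inequality gives $\PP^\rho(S_K+H'>N-t)\le e^{-2y^{3/2}}<\frac14$. The same holds on the other axis, so $\PP^\rho(D_1)\ge\frac12$.

\emph{The event $D_2$.} Kolmogorov's inequality gives $\PP^\rho(D_2^c)\le CK/t^2\le Cy^{-3/2}$, which is at most $\frac12$ if $y_0$ is large.

\emph{The event $D_3$.} Keep the bulk weights, and put fresh independent rate one weights on all other sites of $\ZZ^2$. Let $L(\cdot,\cdot)$ denote passage times in this i.i.d.\ field, and let $o=-(\lceil\varepsilon a^2N\rceil,\lceil\varepsilon b^2N\rceil)$. For $|k|\le K$, let $f_k$ be the value of $f$ for the rectangle with corners $o$ and $x_k$. Let $f_*$ be its value for the rectangle with corners $o$ and $v_N$. By \eqref{window}, all these rectangles have aspect ratios bounded in terms of $\rho$ alone, which fixes $C_2,c_2$. Moreover $f_k\le2\varepsilon N$ and $f_*\ge N$.

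The function $f$ is homogeneous of degree one, with $f(a^2,b^2)=1$ and $\nabla f(a^2,b^2)=(1/a,1/b)$. Since $K^2\le CtN$ and $t\ge1$, Taylor's theorem gives a constant $C_3=C_3(\rho)$ such that
\[
f_k\ge\varepsilon N+g(k)-C_3t/\varepsilon,\qquad f_*\le(1+\varepsilon)N+C_3t/\varepsilon.
\]
Let $J$ be the index attaining the maximum in $D_3$, and put $s=(1+C_3/\varepsilon)t$. Concatenating paths gives $L(o,x_J)+Y_J\le L(o,v_N)$. So if $L(o,v_N)\le f_*-3s$ and $L(o,x_J)>f_J-s$, then
\[
g(J)+Y_J\le g(J)+f_*-f_J-2s\le N-2t,
\]
and $D_3$ occurs. The index $J$ depends only on the bulk weights, whereas the $L(o,x_k)$ use only the fresh ones. For $\eta$ so small that $3s\le c_2N$, Proposition \ref{point_to_point} therefore gives
\[
\PP^\rho(D_3)\ge c_2e^{-27C_2s^3/N}-C_2e^{-c_2s^3/(2\varepsilon N)}.
\]
Choose $\varepsilon$ with $c_2/(2\varepsilon)\ge27C_2+1$. Since $y^3\le s^3/N\le Cy^3$, for large $y_0$ the right side is at least $\frac{c_2}2e^{-Cy^3}$. This proves the bound for $y\ge y_0$ and $t\le\eta N$.

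The case $y<y_0$ follows by monotonicity in $y$. Finally, suppose that $\eta N<t<\delta N$. A path to $v_N$ collects $m+n\le N$ weights, so $G\le N-t$ as soon as every weight in the rectangle is at most $1-\delta$. This has probability at least $e^{-CN^2}$, with $C=C(\rho,\delta)$, and $N^2\le\eta^{-3}y^3$.
\end{proof}

\end{document}
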